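\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recipe}[theorem]{Recipe}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bd}{{\boldsymbol{d}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\bmm}{{\boldsymbol{m}}}
\newcommand{\bp}{{\boldsymbol{p}}}
\newcommand{\bq}{{\boldsymbol{q}}}
\newcommand{\br}{{\boldsymbol{r}}}
\newcommand{\bo}{{\boldsymbol{0}}}
\newcommand{\hgF}{{}_3F_2}

\title{\bf Three-Term Relations for $\boldsymbol{{}_3F_2(1)}$ \\ by Counting Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

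\begin{abstract}
Ebisu and Iwasaki proved that three-term relations for $\hgF(1)$ with
arbitrary integer shifts exist, are unique, are shared by six companion
functions, and have a symmetry group of order $72$.
We give a short proof of their theorem.
It rests on one telescoping identity and on the degree of one terminating
series, and uses neither differential equations nor contiguous matrices.
We also supply a sign missing from their explicit symmetry formula.
\end{abstract}

\section{Introduction} \label{sec:intro}

Contiguous relations for $\hgF(z)$ have four terms in general, but at
$z=1$ three terms are enough.
This goes back to Kummer (see \cite[\S 3.7]{AAR}), and the relations in
which single parameters move by $\pm1$ were worked out by
Bailey \cite{Bailey} and Wilson \cite{Wilson}.
For arbitrary integer shifts there is a further question, namely whether
a three-term relation can degenerate into a two-term one.
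Ebisu and Iwasaki \cite{EI} showed that it cannot.
Their result, Theorem \ref{thm:main} below, underlies their theory of
$\hgF(1)$ continued fractions \cite{EI2}.

The proof in \cite{EI}, the only one known to us, has several stages.
Ten contiguous matrices are derived from the hypergeometric differential
equation and its local monodromy.
Their products are replaced by commuting principal parts, which are
diagonalized at specially chosen numerical points to show that a certain
entry is never zero.
A separate divisibility argument then shows that a nonlinear difference
equation has no rational solution.

We replace these stages by two short lemmas.
The first (\S\ref{sec:tel}) assigns to a shifted series two rational
coordinates, which are the same for all six companion functions.
The second (\S\ref{sec:term}) shows, by counting degrees, that a shift
which moves the first numerator parameter admits no two-term relation.
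This special case is enough, because
{\sl every nonzero shift moves the first numerator parameter of at least
one companion}.
Thus we use the six companions together to prove linear independence for
each of them.

Telescoping is a standard source of contiguous relations; see
Paule \cite{Paule} and, for $\hgF(1)$, Chu and Wang \cite{CW}.
The division in \S\ref{sec:tel} is a case of the polynomial reduction of
Chen, Huang, Kauers and Li \cite[\S 4.2]{CHKL}.
Specializing parameters to rule out an identity is also a known idea.
Vidunas \cite[\S 3]{Vidunas} proved a uniqueness theorem for ${}_2F_1$
in this way from Kummer's formula, and Zeilberger \cite{Zeilberger}
used a terminating special case to reprove Wimp's theorem \cite{Wimp}
that $\hgF(1)$ has no closed form.
The deduction of symmetry from uniqueness in \S\ref{sec:sym} follows
\cite{EI}.
Our contribution is the independence argument in
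\S\S\ref{sec:term}--\ref{sec:indep}.
No result of the papers just cited is assumed.

We keep the normalizations of \cite{EI}.
Write $\ba=(a_0,a_1,a_2;a_3,a_4)=(a_0,a_1,a_2;b_1,b_2)$ and put
\[
b_0:=1, \qquad s(\ba):=b_1+b_2-a_0-a_1-a_2, \qquad
(a,k):=a(a+1)\cdots(a+k-1).
\]
The series $\hgF(1)$ and its renormalization are
\[
F(\ba):=\sum_{k=0}^{\infty}\prod_{i=0}^2\frac{(a_i,k)}{(b_i,k)}, \qquad
f(\ba):=\sum_{k=0}^{\infty}\prod_{i=0}^2\frac{\Gamma(a_i+k)}{\Gamma(b_i+k)}
=F(\ba)\prod_{i=0}^2\frac{\Gamma(a_i)}{\Gamma(b_i)}.
\]
Since $k^{1-a}(a,k)/k!\to1/\Gamma(a)$ locally uniformly in $a\in\C$,
the $k$-th terms are $O(k^{-\rRe s(\ba)-1})$, and $F(\ba)$ is holomorphic
wherever $\rRe s(\ba)>0$ and $b_1,b_2\notin\Z_{\le0}$.
Note that the numerator parameters of $F$ may be integers.

\begin{table}[t]
\small
\[
\begin{array}{c|l|c}
\sigma & \hfil\sigma(\ba) & \lambda_{\sigma}(\bd) \\ \hline
\tau_0 & (a_0,\ a_1,\ a_2;\ b_1,\ b_2) & d_0 \\
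\tau_1 & (a_0+1-b_1,\ a_1+1-b_1,\ a_2+1-b_1;\ 2-b_1,\ b_2+1-b_1) & d_0-d_3 \\
\tau_2 & (a_0+1-b_2,\ a_1+1-b_2,\ a_2+1-b_2;\ b_1+1-b_2,\ 2-b_2) & d_0-d_4 \\
\sigma_0 & (a_0,\ a_0+1-b_1,\ a_0+1-b_2;\ a_0+1-a_1,\ a_0+1-a_2) & d_0 \\
\sigma_1 & (a_1+1-b_1,\ a_1,\ a_1+1-b_2;\ a_1+1-a_0,\ a_1+1-a_2) & d_1-d_3 \\
\sigma_2 & (a_2+1-b_2,\ a_2+1-b_1,\ a_2;\ a_2+1-a_1,\ a_2+1-a_0) & d_2-d_4
\end{array}
\]
\caption{The involutions $\sigma$ and the first entry
$\lambda_\sigma(\bd)$ of $\bar\sigma(\bd)$, where
$\bd=(d_0,d_1,d_2;d_3,d_4)$.}
\label{tab:inv}
\end{table}

Table \ref{tab:inv} lists six affine involutions of $\C^5$, all of which
preserve $s(\ba)$.
Let $G$ be the group they generate, and let $\bar\sigma$ denote the linear
part of $\sigma\in G$, so that
$\sigma(\ba+\bd)=\sigma(\ba)+\bar\sigma(\bd)$.
The six {\sl companions} are
\begin{equation} \label{eqn:comp}
y_j^{(0)}(\ba):=f(\tau_j(\ba)), \qquad
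y_j^{(\infty)}(\ba):=e^{\mathrm{i}\pi s(\ba)}f(\sigma_j(\ba)),
\qquad j=0,1,2.
\end{equation}
They are meromorphic in the half-space $\rRe s(\ba)>0$.
By the identity theorem, a relation over $\C(\ba)$ among finitely many of
their shifts holds throughout the common half-space of convergence once it
holds for
\begin{equation} \label{eqn:gen}
\rRe s(\ba)\ \mbox{large}, \qquad a_i,\ a_i-a_j\notin\Z
\quad (0\le i,j\le4,\ i\ne j).
\end{equation}
We assume \eqref{eqn:gen} unless we say otherwise.

\begin{theorem}[{\cite[Theorem 1.1]{EI}}] \label{thm:main}
Let $\bp\ne\bq$ be vectors in $\Z^5$ and let $h$ be one of the companions
\eqref{eqn:comp}.
\begin{enumerate}
\item[$(1)$] The functions $h(\ba+\bp)$ and $h(\ba+\bq)$ are linearly
independent over $\C(\ba)$.
\item[$(2)$] Exactly one pair $u(\ba),v(\ba)\in\Q(\ba)$ satisfies
\begin{equation} \label{eqn:3tr}
h(\ba)=u(\ba)\,h(\ba+\bp)+v(\ba)\,h(\ba+\bq).
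\end{equation}
\item[$(3)$] This pair is the same for all six companions.
\item[$(4)$] It can be computed by a finite procedure
{\rm (Recipe \ref{recipe})}.
\item[$(5)$] The group $G$ is isomorphic to
$S_2\ltimes(S_3\times S_3)$, of order $72$, and acts as a symmetry group
on the relations \eqref{eqn:3tr} {\rm (Proposition \ref{prop:sym})}.
\end{enumerate}
\end{theorem}

\section{Telescoping Sums} \label{sec:tel}

We first write the six companions in a common form. Put
\[
t^{(0)}(\ba;x):=\prod_{i=0}^2\frac{\Gamma(x+a_i)}{\Gamma(x+b_i)}, \qquad
t^{(\infty)}(\ba;x):=e^{\mathrm{i}\pi s(\ba)}
\prod_{i=0}^2\frac{\Gamma(1-x-b_i)}{\Gamma(1-x-a_i)}.
\]
The $k$-th term of $y_j^{(0)}(\ba)$ is $t^{(0)}(\ba;1-b_j+k)$ and that of
$y_j^{(\infty)}(\ba)$ is $t^{(\infty)}(\ba;-a_j-k)$.
Both expressions vanish at negative integers $k$, because they contain the
factor $1/\Gamma(1+k)$ and their numerators are finite by \eqref{eqn:gen}.
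Hence every companion has the form
\begin{equation} \label{eqn:sum}
h(\ba)=\sum_{x\in X}t(\ba;x), \qquad
(t,X)=(t^{(0)},\,\Z-b_j) \quad\mbox{or}\quad (t^{(\infty)},\,\Z-a_j).
\end{equation}
The set $X$ does not change when $\ba$ is shifted by an integer vector.

Let $\be_0,\dots,\be_4$ be the standard basis of $\Z^5$ and put
\[
A(x):=(x+a_0)(x+a_1)(x+a_2), \qquad B(x):=x(x+b_1-1)(x+b_2-1).
\]
By $\Gamma(z+1)=z\,\Gamma(z)$, both choices of $t$ obey the same rules on $X$:
\begin{subequations} \label{eqn:rule}
\begin{alignat}{2}
t(\ba+\be_i;x)&=(x+a_i)\,t(\ba;x), & i&=0,1,2, \label{eqn:rule1} \\
t(\ba-\be_i;x)&=(x+a_i-1)\,t(\ba;x), \qquad & i&=3,4, \label{eqn:rule2} \\
B(x+1)\,t(\ba;x+1)&=A(x)\,t(\ba;x). && \label{eqn:rule3}
\end{alignat}
\end{subequations}
For $t^{(\infty)}$ the gamma factors produce a minus sign in the first two
rules, and the exponential factor cancels it.

For $n\ge0$ consider the polynomial
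\begin{equation} \label{eqn:D}
\begin{split}
D_n(\ba;x)&:=(x+1)^nA(x)-x^nB(x) \\
&\phantom{:}=\{n+2-s(\ba)\}\,x^{n+2}+\mbox{lower powers of }x.
\end{split}
\end{equation}
By \eqref{eqn:rule3} we have $D_n(\ba;x)\,t(\ba;x)=g(x+1)-g(x)$, where
$g(x):=x^nB(x)\,t(\ba;x)$ is $O(|x|^{n+2-\rRe s(\ba)})$ as
$|x|\to\infty$ in $X$. Therefore
\begin{equation} \label{eqn:tel}
\sum_{x\in X}D_n(\ba;x)\,t(\ba;x)=0 \qquad \mbox{if}\quad \rRe s(\ba)>n+2.
\end{equation}

\begin{lemma} \label{lem:span}
Let $S\subset\Z^5$ be a nonempty finite set.
There are $\alpha_\br,\beta_\br\in\Q(\ba)$, $\br\in S$, such that for each
companion $h$ one has
\begin{equation} \label{eqn:span}
h(\ba+\br)=\alpha_\br\,M_0+\beta_\br\,M_1, \qquad \br\in S,
\end{equation}
with two meromorphic functions $M_0$, $M_1$ of $\ba$.
These functions depend on $h$, but $\alpha_\br$ and $\beta_\br$ do not.
\end{lemma}

\begin{proof}
Define $\bmm\in\Z^5$ by
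\begin{equation} \label{eqn:m}
m_i:=\min_{\br\in S}r_i \quad (i=0,1,2), \qquad
m_i:=\max_{\br\in S}r_i \quad (i=3,4).
\end{equation}
Each $\br\in S$ is reached from $\bmm$ by raising numerator entries and
lowering denominator entries.
So \eqref{eqn:rule1} and \eqref{eqn:rule2} give
$t(\ba+\br;x)=w_\br(x)\,t(\ba+\bmm;x)$ with the polynomial
\begin{equation} \label{eqn:w}
w_\br(x):=\prod_{i=0}^2(x+a_i+m_i,\,r_i-m_i)\,
\prod_{i=3}^4(x+a_i+r_i,\,m_i-r_i).
\end{equation}
By \eqref{eqn:D}, $D_n(\ba+\bmm;x)$ has degree exactly $n+2$ in
$\Q(\ba)[x]$.
Cancelling leading terms one after another, we obtain a finite expansion
\begin{equation} \label{eqn:div}
w_\br(x)=\alpha_\br+\beta_\br\,x+\sum_{n\ge0}c_{\br,n}\,D_n(\ba+\bmm;x),
\qquad \alpha_\br,\ \beta_\br,\ c_{\br,n}\in\Q(\ba),
\end{equation}
in which $h$ plays no part.
Multiply it by $t(\ba+\bmm;x)$ and sum over $x\in X$.
By \eqref{eqn:sum} and \eqref{eqn:tel} the result is \eqref{eqn:span} with
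$M_i:=\sum_{x\in X}x^i\,t(\ba+\bmm;x)$.
These sums are meromorphic, since $M_0=h(\ba+\bmm)$ and
$M_1=h(\ba+\bmm+\be_0)-(a_0+m_0)M_0$.
\end{proof}

\section{Terminating Series} \label{sec:term}

We next rule out two-term relations for shifts that move the first numerator
parameter.
For the companion attached to $\sigma$, the shift $\bd$ moves that parameter
by the number $\lambda_\sigma(\bd)$ in Table \ref{tab:inv}.

\begin{lemma} \label{lem:deg}
Let $\sigma$ be an involution in Table {\rm \ref{tab:inv}}, let $h$ be the
corresponding companion, and let $\bp,\bq\in\Z^5$.
If $\lambda_\sigma(\bp-\bq)\ne0$, then $h(\ba+\bp)$ and $h(\ba+\bq)$ are
linearly independent over $\C(\ba)$.
\end{lemma}

\begin{proof}
We have $h(\ba)=\gamma(\ba)\,F(\sigma(\ba))$, where an integer shift
multiplies the factor $\gamma(\ba)$ by a nonzero rational function.
Taking $\sigma(\ba)$ as the new variable, we are reduced to showing that
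$F(\ba+\bp)$ and $F(\ba+\bq)$ are independent whenever $p_0\ne q_0$.
After exchanging $\bp$ and $\bq$ if necessary and translating $\ba$, we may
assume $\bq=\bo$ and $p_0>0$. Suppose that
\begin{equation} \label{eqn:two}
P(\ba)\,F(\ba)=Q(\ba)\,F(\ba+\bp)
\end{equation}
with $P,Q\in\C[\ba]$ not both zero.
Cancelling a power of $a_0$, we may assume that $a_0$ does not divide both
of them.
By continuity, \eqref{eqn:two} holds whenever $\rRe s(\ba)$ is large and
$b_1,b_2\notin\Z$.

Take a positive integer $n>\deg P$ and put
\[
a_0=0, \qquad a_1=-n-p_1.
\]
Then $F(\ba)=1$ and $F(\ba+\bp)$ terminates.
If $P_n,Q_n\in\C[a_2,b_1,b_2]$ denote the specializations of $P,Q$, then
\begin{equation} \label{eqn:deg}
P_n=Q_n\sum_{k=0}^{n}
\frac{(p_0,k)\,(-n,k)}{k!\,(b_1+p_3,k)\,(b_2+p_4,k)}\,(a_2+p_2,k).
\end{equation}
This holds on a nonempty open subset of $\C^3$, hence in
$\C(b_1,b_2)[a_2]$.
Since $p_0>0$, the sum has degree exactly $n$ in $a_2$, whereas $P_n$ has
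degree less than $n$.
So $Q_n=0$ and $P_n=0$.
As this is true for every large $n$, both $P|_{a_0=0}$ and $Q|_{a_0=0}$ have
infinitely many roots as polynomials in $a_1$.
Thus $a_0$ divides both $P$ and $Q$, a contradiction.
\end{proof}

\section{Linear Independence} \label{sec:indep}

Two properties of the linear forms $\lambda_\sigma$ can be read off from
Table \ref{tab:inv}:
\begin{enumerate}
\item[(a)] the only common zero of the six forms is $\bo$;
\item[(b)] all six take the value $1$ at $\be:=(1,1,1;0,0)$.
\end{enumerate}
So Lemma \ref{lem:deg} covers every nonzero shift for some companion, and
the shift $\be$ for every companion.
Lemma \ref{lem:span} lets us combine the two statements.

\begin{proposition} \label{prop:indep}
Let $\bp\ne\bq$, and apply Lemma {\rm \ref{lem:span}} to
$S=\{\bo,\be,\bp,\bq\}$.
Then $\Delta:=\alpha_\bp\beta_\bq-\alpha_\bq\beta_\bp$ is nonzero.
For every companion $h$, the functions $h(\ba+\bp)$ and $h(\ba+\bq)$ are
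linearly independent over $\C(\ba)$, and the only rational solution of
\eqref{eqn:3tr} is
\begin{equation} \label{eqn:uv}
u=\frac{\alpha_\bo\beta_\bq-\alpha_\bq\beta_\bo}{\Delta}, \qquad
v=\frac{\alpha_\bp\beta_\bo-\alpha_\bo\beta_\bp}{\Delta}.
\end{equation}
\end{proposition}

\begin{proof}
By (a) and Lemma \ref{lem:deg}, there is a companion whose shifts by $\bp$
and $\bq$ are independent.
Formula \eqref{eqn:span} for that companion shows that $\Delta\ne0$.

Now let $h$ be any companion.
By (b) and Lemma \ref{lem:deg}, $h(\ba)$ and $h(\ba+\be)$ are independent.
They lie in the span of $M_0$ and $M_1$, so $M_0$ and $M_1$ are independent
over $\C(\ba)$.
Since $\Delta\ne0$, so are $h(\ba+\bp)$ and $h(\ba+\bq)$.
Moreover, \eqref{eqn:3tr} is equivalent to
\[
(\alpha_\bo,\beta_\bo)=u\,(\alpha_\bp,\beta_\bp)+v\,(\alpha_\bq,\beta_\bq),
\]
and Cramer's rule gives \eqref{eqn:uv}.
\end{proof}

The functions \eqref{eqn:uv} lie in $\Q(\ba)$ and do not depend on $h$.
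This proves assertions (1), (2) and (3) of Theorem \ref{thm:main}.
Removing $\be$ from $S$ does not change the vector $\bmm$ in \eqref{eqn:m},
so the proof also yields the following procedure, which is assertion (4).

\begin{recipe} \label{recipe}
Compute $\bmm$ from \eqref{eqn:m} with $S=\{\bo,\bp,\bq\}$.
For each $\br\in S$, form the polynomial $w_\br(x)$ in \eqref{eqn:w}.
As long as its degree $d$ is at least two, subtract the multiple of
$D_{d-2}(\ba+\bmm;x)$ that cancels its leading term.
Call the remainder $\alpha_\br+\beta_\br\,x$.
Then $u$ and $v$ are given by \eqref{eqn:uv}.
\end{recipe}

For example, let $\bp=\be_3$ and $\bq=\be_4$.
Then $\bmm=\be_3+\be_4$, $w_\bp=x+b_2$, $w_\bq=x+b_1$ and
$w_\bo=(x+b_1)(x+b_2)$.
One subtraction suffices, and it leads to
\[
w_\bo+\frac{A(x)-x\,w_\bo}{s(\ba)}=u\,(x+b_2)+v\,(x+b_1).
\]
Putting $x=-b_1$ gives $u=A(-b_1)/\{(b_2-b_1)\,s(\ba)\}$, and $v$ is
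obtained by exchanging $b_1$ and $b_2$.

\section{Symmetry} \label{sec:sym}

It remains to prove assertion (5).
We let $G$ act on the matrix
\[
C(\ba):=(a_i+1-b_j)_{i,j=0,1,2},
\]
much as Regge \cite{Regge} displayed the $72$ symmetries of Clebsch--Gordan
coefficients on a different $3\times3$ array.

\begin{lemma} \label{lem:group}
We have $G\cong S_2\ltimes(S_3\times S_3)$.
The projection onto $S_2$ is a character $\chi:G\to\{\pm1\}$ with
$\chi(\tau_j)=1$ and $\chi(\sigma_j)=-1$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
Row permutations, column permutations and transposition of $3\times3$
matrices generate a group $W=S_2\ltimes(S_3\times S_3)$.
Let $\rho_j$ exchange $a_0$ and $a_j$, and hence rows $0$ and $j$ of
$C(\ba)$.
Table \ref{tab:inv} shows that $\tau_j$ exchanges columns $0$ and $j$, that
$\sigma_0$ transposes $C(\ba)$, and that $\sigma_j=\rho_j\sigma_0\rho_j$.
So for each $\sigma\in G$ there is $\omega\in W$ with
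$C(\sigma(\ba))=\omega(C(\ba))$.
It is unique because the nine entries of $C(\ba)$ are distinct functions.
The homomorphism $\sigma\mapsto\omega$ is injective because $C(\ba)$
determines $\ba$.
It is surjective because column exchanges and transposition generate $W$.
\end{proof}

\begin{proposition} \label{prop:sym}
Every $\sigma\in G$ carries relation \eqref{eqn:3tr} to the relation
\begin{equation} \label{eqn:sym}
\begin{split}
h(\ba)={}&\chi(\sigma)^{s(\bp)}\,u(\sigma^{-1}(\ba))\,h(\ba+\bar\sigma(\bp)) \\
&+\chi(\sigma)^{s(\bq)}\,v(\sigma^{-1}(\ba))\,h(\ba+\bar\sigma(\bq)),
\end{split}
\end{equation}
which holds for all six companions.
\end{proposition}

\begin{proof}
Write $u(\ba;\bp,\bq)$ for the coefficient $u(\ba)$ in \eqref{eqn:3tr}, so
that $v(\ba)=u(\ba;\bq,\bp)$.
It suffices to show that, for all $\bp\ne\bq$,
\begin{equation} \label{eqn:cov}
u(\sigma(\ba);\bar\sigma(\bp),\bar\sigma(\bq))
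=\chi(\sigma)^{s(\bp)}\,u(\ba;\bp,\bq).
\end{equation}
Since $s(\bar\sigma(\bp))=s(\bp)$, this property passes from two elements of
$G$ to their product.
So we may take $\sigma$ from Table \ref{tab:inv}.
Its companion is $h(\ba)=\varepsilon(\ba)f(\sigma(\ba))$, where
$\varepsilon(\ba)$ is $1$ or $e^{\mathrm{i}\pi s(\ba)}$.
In both cases $\varepsilon(\ba+\br)=\chi(\sigma)^{s(\br)}\varepsilon(\ba)$
for $\br\in\Z^5$.
Take the three-term relation for $f$ with shifts $\bar\sigma(\bp)$ and
$\bar\sigma(\bq)$, evaluate it at $\sigma(\ba)$, and multiply it by
$\varepsilon(\ba)$. This gives
\begin{align*}
h(\ba)={}&\chi(\sigma)^{s(\bp)}\,
u(\sigma(\ba);\bar\sigma(\bp),\bar\sigma(\bq))\,h(\ba+\bp) \\
&+\chi(\sigma)^{s(\bq)}\,
u(\sigma(\ba);\bar\sigma(\bq),\bar\sigma(\bp))\,h(\ba+\bq).
\end{align*}
Now \eqref{eqn:cov} follows from assertions (2) and (3).
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

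\begin{remark} \label{rem:sign}
In \cite[Lemma 6.1 and Proposition 6.3]{EI} these formulas appear without
the powers of $\chi(\sigma)$.
The two versions agree if $\chi(\sigma)=1$, or if $s(\bp)$ and $s(\bq)$ are
even, but in general the signs are needed.
Indeed, \eqref{eqn:rule1} and \eqref{eqn:rule2} give
\[
h(\ba)=\frac{h(\ba+\be_1)-h(\ba+\be_2)}{a_1-a_2}
=\frac{h(\ba-\be_3)-h(\ba-\be_4)}{b_1-b_2}.
\]
The map $\bar\sigma_0$ sends $\be_1,\be_2$ to $-\be_3,-\be_4$, while
$\sigma_0$ turns $a_1-a_2$ into $-(b_1-b_2)$.
\end{remark}

\section{Concluding Remarks} \label{sec:concl}

The principal parts in \cite{EI} serve to prove that the coefficient $r$ in
\[
h(\ba+\bp)=r_1\,h(\ba)+r\,h(\ba+(1,1,1;1,1))
\]
is nonzero for $\bp\ne\bo$ \cite[Proposition 4.3]{EI}.
This is what keeps the denominators in the matrix recipe
\cite[Recipe 5.4]{EI} from vanishing.
Here it is an immediate consequence of assertion (1), and by uniqueness that
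recipe and ours give the same coefficients.

We end with two comments on larger coefficient fields.
These are discussed in \cite[Remark 1.2]{EI} but are not part of
Theorem \ref{thm:main}.

First, assertion (1) holds over $K(\ba)$ for the field $K$ singled out in
\cite{EI}, that of $(2\Z)^5$-periodic meromorphic functions on $\C^5$.
Integer shifts and $G$ preserve $K(\ba)$, so we need only exclude
\eqref{eqn:two} with $P,Q\in K[\ba]$ not both zero.
Fix a positive integer $n>\deg P$.
Expand \eqref{eqn:two} in powers of $a_0$ and keep the lowest order
occurring in $P$ or $Q$; then do the same with $a_1+n+p_1$.
This gives \eqref{eqn:deg}, where $P_n$ and $Q_n$ are polynomials in $a_2$,
not both zero, whose coefficients are meromorphic and periodic in $a_2$, and
$P_n$ has degree less than $n$.
As $a_2$ is transcendental over the field of such coefficients, the degrees
again give a contradiction.
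We have not examined general period lattices.

Second, the ratio $R:=F(\ba+\be)/F(\ba)$ is transcendental over $\C(\ba)$.
Suppose that $\sum_jU_j\,R^j=0$ with $U_j\in\C[\ba]$ not all divisible by
$a_0$, and specialize as in Lemma \ref{lem:deg} with $n>\max_j\deg U_j$.
The nonzero terms then have distinct degrees in $a_2$, so every $U_j$
specializes to zero, and the same contradiction follows.
In particular $a_0,\dots,a_4$ are algebraically independent over
$K=\Q(R)$, although $f(\ba)$ and $f(\ba+\be)$ are linearly dependent over
$K(\ba)$.
Thus algebraic independence of the parameters over $K$, the hypothesis
stated in \cite[Remark 1.2]{EI}, is not by itself enough to extend
assertion (1).

\end{document}
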